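\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Co}{\mathrm{co}}
\newcommand{\RD}{\mathcal{RD}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\prf}{\noindent{\bf Proof}\ \ }
\newcommand{\done}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{The Gaussian Many-Help-One Problem\\ on Graphs with Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $N$ terminals encodes one component of a memoryless Gaussian vector, and a decoder reproduces the first component under mean-square error. Tavildar, Viswanath and Wagner showed that Gaussian quantization followed by binning attains the entire rate-distortion region when the sources embed in a Gauss-Markov tree. We prove the same for attractive fields on trees with any number of triangles erected on their edges. The couplings may have any strength, and every attractive (totally positive) covariance of four sources is covered. Total positivity alone does not suffice: the scheme fails on a single cycle of length ten or more. If the helpers may confer, the scheme still gives the optimal tradeoff between the main rate, the total helper rate and the distortion for every attractive field whose blocks have at most four vertices. Here the number four is best possible.
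\end{abstract}

\section{Introduction}

This paper asks for which Gaussian sources the many-help-one problem is solved by separating quantization from binning. The problem has the following parts.
\begin{itemize}
\item {\em Sources}: $(x_1,\ldots,x_N)$ is a centered Gaussian vector whose components have positive variances. It is drawn independently at $n$ times, and encoder $i$ sees the $n$ samples of $x_i$. Encoders $2,\ldots,N$ are the {\em helpers}.
\item {\em Encoders}: Encoder $i$ sends one of at most $e^{nR_i}$ messages. All logarithms are natural.
\item {\em Decoder}: From the messages it estimates the samples of $x_1$ with average mean-square error at most $d$.
\item {\em Problem statement}: Determine $\RD^*$, the closure of the set of attainable tuples $(R_1,\ldots,R_N,d)$.
\end{itemize}

Tavildar, Viswanath and Wagner \cite{TVW} proved that separation attains $\RD^*$ if the sources embed in a Gauss-Markov tree. They conjectured that this condition, or a similar one, is also necessary.

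There is a natural candidate for the similar condition. Call a nonsingular Gaussian vector {\em attractive} if its inverse covariance has no positive entry off the diagonal. This is equivalent to total positivity of order two \cite{KR}. Up to changes of sign, nonsingular tree sources are attractive, and for $N=3$ the two classes coincide \cite[Proposition 1]{TVW}. For $N\ge4$ the tree covariances have measure zero, whereas the attractive ones have nonempty interior.

We show that short attractive cycles can be harmless and that long ones are not. Section~\ref{sec:braced} introduces {\em braced} trees and gives an outer bound for them. Section~\ref{sec:main} deduces the entire rate-distortion region for a class containing all trees and all attractive sources with $N=4$. It also treats helpers that confer. Section~\ref{sec:converse} gives attractive sources for which separation fails, with $N=10$ in the original problem and $N=5$ with conferencing, and states what remains open.

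\section{The Braced Tree Structure Problem}\label{sec:braced}

This section proceeds in four steps:
\begin{itemize}
\item we define the source model (Section~\ref{sec:model});
\item we enlarge the class of codes to allow some interaction (Section~\ref{sec:problem});
\item we evaluate the separation scheme (Section~\ref{sec:inner});
\item we state a matching outer bound, which is the main technical result (Section~\ref{sec:outer}).
\end{itemize}

\subsection{Braced Gauss-Markov Trees}\label{sec:model}

Take a finite tree with root $o$. Label each other vertex either {\em plain} or a {\em brace}, so that the parent of every brace is plain. Join each brace to its grandparent by an extra edge. Each brace thus forms a triangle with an edge of the tree, and an edge may carry any number of braces.

A {\em braced Gauss-Markov tree} is a centered attractive Gaussian vector $(y_v)$, indexed by the vertices, whose inverse covariance $J$ vanishes on pairs of distinct nonadjacent vertices. For a brace $j$ with parent $v$ and grandparent $v'$, put
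\[
w_j=-J_{jv},\qquad a_j=-J_{jv'}.
\]
We assume that $w_j,a_j>0$. This loses nothing, since otherwise $j$ can be made a plain child of $v$ or of $v'$. The entry of $J$ between a plain vertex and its parent may be zero.

Let $\T(v)$ consist of $v$ and its descendants. Let $\Pa(v)$ be empty for the root, the parent for a plain vertex, and the parent and grandparent for a brace. Then $\Pa(v)$ contains all neighbors of $\T(v)$ outside $\T(v)$.

The sources are {\em embedded} if each $x_i$ is a nonzero multiple of some $y_v$, with $x_1$ at the root. We rescale so that $x_i=y_v$ and say that encoder $i$ is {\em at} $v$. A vertex may have no encoder, or several. The embedding is {\em simple} if every brace is a leaf with at most one encoder. In a simple embedding, then, each encoder sees either a vertex of an ordinary tree or a noisy positive combination of the two ends of one of its edges.

\subsection{Problem Statement}\label{sec:problem}

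Give each encoder a positive weight. Let $\mu_1<\cdots<\mu_K$ be the distinct weights, and say that an encoder of weight $\mu_k$ has {\em level} $k$. Let $\theta>0$ be a weight on the distortion.

In an {\em ordered protocol} the encoders send finitely many messages, each from a finite set, following a fixed schedule along which the level does not decrease. An encoder may speak several times. Each message may depend on its sender's samples and on all earlier messages. Let $C^k$ denote the messages of level at most $k$, with $C^0$ empty. Writing $\mathbf y$ for the $n$ samples of all the $y_v$, we wish to minimize
\begin{equation}\label{eq:cost}
\frac2n\sum_{k=1}^K\mu_k\,I(\mathbf y;C^k\mid C^{k-1})+\theta d .
\end{equation}
An ordinary code is an ordered protocol for every choice of weights.

The following cases are in the literature.
\begin{itemize}
\item Ordinary codes without braces are treated in \cite{TVW}. That work extends the one-helper problem \cite{O97} and the CEO problem \cite{O05,PTR}; see also \cite{O09}.
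\item Two braces on one edge lead to the problem of reproducing a positive sum of two positively correlated sources \cite{WTV}. This source still embeds in a tree.
\item Interaction between the encoders of the CEO problem is studied in \cite{PRT}.
\end{itemize}
For the related problem in which every source is reproduced, conditions for sum-rate optimality are given in \cite{WCW,YZX}.

\subsection{The Separation Strategy}\label{sec:inner}

For $\lambda\in[0,\infty)^N$ let $u_i=\sqrt{\lambda_i}\,x_i+n_i$, where the $n_i$ are independent standard normal noises. Let $\RD_{\rm in}$ be the set of tuples that satisfy, for some $\lambda$,
\[
d\ge\Var(x_1\mid u),\qquad \sum_{i\in\A}R_i\ge I(x_\A;u_\A\mid u_{\A^c})\quad\text{for all }\A\subseteq\{1,\ldots,N\}.
\]
We write $\Co(\cdot)$ for the closed convex hull.

\begin{lemma}[Berger-Tung \cite{B,T}]\label{lem:BT}
$\Co(\RD_{\rm in})\subseteq\RD^*$.
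\end{lemma}

For any ordering of the encoders, the rates $R_i=I(x_i;u_i\mid\text{earlier }u\text{'s})$ satisfy the constraints above. Order the encoders by level, and let $u^k$ collect the $u_i$ of level at most $k$. Twice the weighted sum of these rates, plus $\theta$ times the distortion, equals
\[
\Phi(\lambda)=2\sum_{k=1}^K\mu_k\,I(x;u^k\mid u^{k-1})+\theta\,\Var(x_1\mid u).
\]
This function is smooth and tends to infinity with $\lambda$, so it has a minimum.

\subsection{An Outer Bound}\label{sec:outer}

\begin{lemma}\label{lem:outer}
Let the sources be embedded in a braced Gauss-Markov tree. Suppose that, for each brace $j$, all encoders in $\T(j)$ have the same weight. Then for every ordered protocol the quantity \eqref{eq:cost} is at least $\min_\lambda\Phi(\lambda)$.
\end{lemma}
\prf See Appendix~\ref{app:outer}. \done

As in \cite{TVW}, the proof conditions each vertex on the vertices above it. On a tree it is then enough to bound from {\em above} the information that the messages carry about a vertex, by the method of \cite{O05,PTR}. A brace lets information reach the grandparent without passing through the parent, and so a bound from {\em below} is needed as well. Lemma~\ref{lem:vertex}(b) supplies it. The two bounds are combined using the first-order conditions at a minimizer of $\Phi$, in the spirit of \cite{WCW}.

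\section{Braced Trees and the Many-Help-One Problem}\label{sec:main}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
If $x_1,\ldots,x_N$ have a simple embedding in a braced Gauss-Markov tree, then
\[
\RD^*=\Co(\RD_{\rm in}).
\]
In particular, this holds for all sources that embed in a Gauss-Markov tree and for all attractive sources with $N\le4$.
\end{theorem}

\prf The set $\Co(\RD_{\rm in})$ is closed and convex, lies in the nonnegative orthant, and is preserved by increasing a coordinate. A point outside it is therefore strictly separated from it by a linear functional with nonnegative coefficients. After a small perturbation the coefficients are positive.

Use these coefficients as the weights. In any code, $n$ times the total rate of the encoders of level $k$ is at least $I(\mathbf y;C^k\mid C^{k-1})$. Since the embedding is simple, Lemma~\ref{lem:outer} applies whatever the weights are. Hence no code gives the functional a value below its infimum over $\RD_{\rm in}$, and $\RD^*\subseteq\Co(\RD_{\rm in})$. Lemma~\ref{lem:BT} gives the other inclusion. The last assertion follows from Proposition~\ref{prop:embed} below. \done

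\subsection{Conferencing Helpers}

Suppose now that the helpers take turns broadcasting messages to one another and to the decoder, for any finite number of rounds. Encoder 1 hears these messages and speaks last. We charge the helpers only for the entropy of their transcript, which must be at most $nR_{\rm h}$. Let $\RD_{\rm conf}$ be the closure of the set of attainable triples $(R_1,R_{\rm h},d)$. Separation, with no conferencing, attains the closed convex set
\[
\RD_{\rm sum}=\{(R_1,R_2+\cdots+R_N,d):(R_1,\ldots,R_N,d)\in\Co(\RD_{\rm in})\}.
\]
Recall that the {\em blocks} of a graph are its bridges and its maximal 2-connected subgraphs. The graph of a Gaussian vector is given by the nonzero off-diagonal entries of its inverse covariance.

\begin{theorem}\label{thm:conf}
If the sources embed in a braced Gauss-Markov tree, simply or not, then $\RD_{\rm conf}=\RD_{\rm sum}$. In particular, this holds if they are components of an attractive Gaussian vector whose graph has no block with more than four vertices.
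\end{theorem}

\prf As before, it suffices to check linear functionals with positive coefficients. If the weight of $R_1$ is at least that of $R_{\rm h}$, the protocol is ordered. All helpers have the same weight and encoder 1 is at the root, so Lemma~\ref{lem:outer} applies.

If the weight of $R_1$ is the smaller, we use the point-to-point bound $R_1+R_{\rm h}\ge\frac12\log^+(\Var(x_1)/d)$. It shows that the functional is minimized by letting encoder 1 act alone. The last assertion again follows from Proposition~\ref{prop:embed}. \done

For these sources the theorem also determines the least total helper rate in the original problem, for every $R_1$ and $d$.

\subsection{Sources That Can Be Embedded}

\begin{prop}\label{prop:embed}
Sources that embed in a Gauss-Markov tree have a simple embedding, and so do attractive sources with $N\le4$. An attractive vector whose graph has no block with more than four vertices embeds in a braced Gauss-Markov tree, with any prescribed component at the root.
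\end{prop}
\prf See Appendix~\ref{app:embed}. \done

For example, take $N=4$ and the covariance
\[
\begin{bmatrix}7&3&2&3\\3&7&3&2\\2&3&7&3\\3&2&3&7\end{bmatrix},
\quad\text{whose inverse is}\quad
\frac1{15}\begin{bmatrix}3&-1&0&-1\\-1&3&-1&0\\0&-1&3&-1\\-1&0&-1&3\end{bmatrix}.
\]
This is an attractive 4-cycle, so Theorem~\ref{thm:main} applies. It does not embed in a tree. Correlations multiply along the paths of a tree, which forces the two smallest of $|\rho_{12}\rho_{34}|$, $|\rho_{13}\rho_{24}|$, $|\rho_{14}\rho_{23}|$ to be equal. Here the three numbers are in the ratio $9:4:9$.

\section{A Converse for Long Cycles}\label{sec:converse}

The results so far suggest that separation might be optimal for every attractive source. We show that it is not. The argument has two parts.
\begin{itemize}
\item We give a criterion under which a non-Gaussian test channel beats all Gaussian ones.
\item We meet the criterion on an attractive cycle.
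\end{itemize}

\subsection{Suboptimality of Separation}

Rename the helpers' sources $h_0,\ldots,h_m$. Fix $\theta>0$ and let $\lambda$ minimize
\begin{equation}\label{eq:helpers}
2I(h;u)+\theta\,\Var(x_1\mid u),
\end{equation}
where $u$ now contains only the helpers' test channels. Suppose that every $\lambda_j$ is positive, and rescale so that $u_j$ is $h_j$ plus noise of variance $1/\lambda_j$. Let $W$ be the inverse covariance of $u$, and write $\E[x_1\mid u]=\sum_j\alpha_ju_j$. Given nonzero vectors $z_0,\ldots,z_m\in\real^2$, define
\[
\mathcal E(\omega)=\sum_{j,l}W_{jl}\,\omega_j\omega_l\;z_j\cdot z_l,\qquad\omega\in\real^{m+1}.
\]

\begin{prop}\label{prop:fold}
Suppose that $\sum_j\alpha_jz_j=0$ and that $\lambda_j|z_j|^2>\mathcal E(\mathbf1)$ for all $j$.
\begin{itemize}
\item[(a)] If $\mathcal E(\omega)>\mathcal E(\mathbf 1)$ for all $\omega\in\{0,\pm1\}^{m+1}$ other than $\mathbf0$ and $\pm\mathbf1$, then $\RD^*\ne\Co(\RD_{\rm in})$.
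\item[(b)] If $\mathcal E(\omega)>\mathcal E(\mathbf 1)$ for all $\omega\in\{\pm1\}^{m+1}$ other than $\pm\mathbf1$, then $\RD_{\rm conf}\ne\RD_{\rm sum}$.
\end{itemize}
\end{prop}
\prf See Appendix~\ref{app:fold}. \done

The helpers save rate by leaving unresolved an ambiguity that does not affect the estimate. This idea is due to K\"orner and Marton \cite{KM}, and it underlies the lattice schemes of \cite{KP,TVW,W}. Those schemes exploit a conflict of signs, which an attractive source does not have. We instead code two samples at a time and let the direction $z_j$ of the ambiguity turn slowly from one helper to the next.

\begin{theorem}\label{thm:neg}
\begin{itemize}
\item[(a)] For every $N\ge10$ there is an attractive source with $\RD^*\ne\Co(\RD_{\rm in})$.
\item[(b)] For every $N\ge5$ there is an attractive source with $\RD_{\rm conf}\ne\RD_{\rm sum}$.
\end{itemize}
In both cases $x_1$ is one vertex of an attractive cycle of length $N$, and the helpers observe the other vertices in independent noise.
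\end{theorem}
\prf See Appendix~\ref{app:neg}. \done

\subsection{On the Sharpness of the Conditions}

Part (b) shows that four cannot be replaced by five in Theorem~\ref{thm:conf}. In particular, $\RD_{\rm conf}=\RD_{\rm sum}$ holds for all attractive sources with $N$ components if and only if $N\le4$.

Part (a) gives a precise sense in which the tree condition of \cite{TVW} is necessary. Any graph with a cycle supports an attractive counterexample once that cycle is subdivided and leaves are attached; the other couplings can be set to zero.

We do not obtain a complete characterization for the original problem. We do not know whether separation attains $\RD^*$ for all attractive sources when $5\le N\le9$. Also, when the embedding is not simple, we determine only those supporting hyperplanes of $\RD^*$ that Lemma~\ref{lem:outer} allows.

\appendix

\section{Proof of Lemma~\ref{lem:outer}}\label{app:outer}

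Each message is drawn from a kernel $p(c\mid x,\text{earlier messages})$ on a finite set, where $x\in\real^n$ holds the sender's samples. Approximate each kernel, in $L^1$ of the law of $x$, by one that is smooth in $x$, bounded away from zero, and constant outside a ball. The joint law of $(\mathbf y,C^K)$ converges in total variation while the law of $\mathbf y$ stays fixed. Since the message sets are finite, \eqref{eq:cost} converges for a fixed decoder. We may therefore assume that all kernels are of this kind.

From now on $y_v$ denotes the vector of $n$ samples. We write $\ip{f}{g}=\frac1n\E[f\cdot g]$ and $\|f\|^2=\ip ff$. Given $C^k$, the density of $\mathbf y$ is proportional to
\begin{equation}\label{eq:post}
\exp\Big(-\frac12\sum_{v,v'}J_{vv'}\,y_v\cdot y_{v'}\Big)\prod_vg_v^k(y_v),
\end{equation}
where $g_v^k$ is the product of the kernels of the messages of level at most $k$ sent from $v$. Put $G_v^k=(y_{\Pa(v)},C^k)$. Three facts follow from \eqref{eq:post}.
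\begin{itemize}
\item Given $G_v^k$, the variables in $\T(v)$ are independent of the others, and their law involves only the factors $g^k_{v'}$ with $v'\in\T(v)$.
\item Given $y_v$ as well, the subtrees of the children of $v$ are independent.
\item The density of $y_v$ given $G_v^k$ is a Gaussian density times a smooth function that is bounded above, bounded away from zero, and has bounded derivatives.
\end{itemize}

{\em In a formula concerning a vertex $v$, the index $s$ runs over the plain children of $v$, and $j$ runs over the children of $v$ that are braces.} If $v$ is plain with parent $v'$, let $c_v=-J_{vv'}\ge0$. Otherwise let $c_v=1$. Set $t_v=c_vy_v+\sum_ja_jy_j$. For plain $v$, the subtree $\T(v)$ is coupled to $y_{v'}$ exactly through the factor $\exp(y_{v'}\cdot t_v)$. Define
\[
\mathsf N_v^k=\frac{e^{2h(y_v\mid G_v^k)/n}}{2\pi e},\quad
\mathsf M_v^k=\|y_v-\E[y_v\mid G_v^k]\|^2,\quad
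\mathsf S_v^k=\|t_v-\E[t_v\mid G_v^k]\|^2 .
\]
Let $\mathsf F_v^k=-\frac1n\E\,\Delta\log p(y_v\mid G_v^k)$ be the Fisher information per sample. Integrating out the subtree of a child in \eqref{eq:post} produces a Laplace transform, and the Hessian of its logarithm is a conditional covariance. Hence
\begin{equation}\label{eq:fisher}
\mathsf F_v^k=J_{vv}+\Lambda_v^k-\sum_s\mathsf S_s^k-\sum_jw_j^2\mathsf M_j^k,
\qquad\Lambda_v^k=-\tfrac1n\E\,\Delta\log g_v^k .
\end{equation}

Fix a minimizer $\lambda^*$ of $\Phi$, and call encoder $i$ {\em active} if $\lambda_i^*>0$. Let $\gamma_v^k$ be the variance of one sample of $y_v$ given $y_{\Pa(v)}$ and $u^k$, at $\lambda^*$. It is nonincreasing in $k$. Put
\[
\beta_v^k=\gamma_v^k\Big(c_v+\sum_ja_jw_j\gamma_j^k\Big),\qquad
\bar{\mathsf S}_v^k=\sum_ja_j^2\gamma_j^k+\frac{(\beta_v^k)^2}{\gamma_v^k}.
\]
Then $\bar{\mathsf S}_v^k$ is the value of $\mathsf S_v^k$ for the Gaussian test channels, for which \eqref{eq:fisher} reads
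\begin{equation}\label{eq:gauss}
\frac1{\gamma_v^k}=J_{vv}+\bar\Lambda_v^k-\sum_s\bar{\mathsf S}_s^k-\sum_jw_j^2\gamma_j^k .
\end{equation}
Here $\bar\Lambda_v^k$ is the sum of the $\lambda_i^*$ over the encoders at $v$ of level at most $k$.

We compare the protocol with these test channels through
\[
\ell_v^k=\log\frac{\mathsf N_v^k}{\gamma_v^k},\qquad
\delta_v^k=\frac{\ell_v^k}{\gamma_v^k},\qquad
\eta_v^k=\Lambda_v^k-\bar\Lambda_v^k .
\]
All three vanish at $k=0$. Moreover $\eta_v^k=\eta_v^{k-1}$ unless there is an encoder of level $k$ at $v$. We will often use
\begin{equation}\label{eq:M}
\mathsf M_v^k\ge\mathsf N_v^k\ge\gamma_v^k(1+\ell_v^k).
\end{equation}

\subsection{A Transport Lemma}

A smooth positive density on $\real^n$ is the image of the standard normal density under a unique gradient of a convex function, the Brenier map. This map is a smooth diffeomorphism \cite[Theorem 1]{CF}. Applying this for each value of $G_v^k$, write
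\[
y_v=\psi(Z_v^k,G_v^k),
\]
where $Z_v^k$ is standard normal, independent of $G_v^k$, and a function of $(y_v,G_v^k)$. Gaussian coordinates of this kind were used to study the entropy power inequality in \cite{R,CFP}.

\begin{lemma}\label{lem:transport}
Let $f(y_v,G_v^k)\in\real^n$ be square integrable and smooth in $y_v$. Suppose that its Jacobian $\nabla f$ is symmetric and positive definite, with $\log\det\nabla f$ integrable. Then
\[
\ip{Z_v^k}{f}\ge\sqrt{\mathsf N_v^k}\;\exp\Big(\frac1n\E\log\det\nabla f\Big).
\]
\end{lemma}
\prf The matrix $\nabla f\,\nabla\psi$ is a product of two positive definite matrices, so its eigenvalues are positive. Gaussian integration by parts gives $\ip{Z_v^k}{f}=\frac1n\E\,\mathrm{tr}(\nabla f\,\nabla\psi)$; it is justified by a cutoff and monotone convergence, since the trace is positive. A change of variables gives $\frac1n\E\log\det\nabla\psi=\frac12\log\mathsf N_v^k$. Now apply the arithmetic-geometric mean inequality and Jensen's inequality. \done

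We use three choices of $f$. The choice $f=y_v$ gives
\begin{equation}\label{eq:Zv}
\ip{Z_v^k}{y_v}\ge\sqrt{\gamma_v^k}\,\big(1+\tfrac12\ell_v^k\big).
\end{equation}
Next take $f=\E[y_j\mid G_j^k]$, noting that $G_j^k=(y_v,G_v^k)$. Its Jacobian is $w_j$ times the conditional covariance of $y_j$. The expected log-determinant of that covariance is at least $n\log\mathsf N_j^k$. Therefore the number $e_j^k$ defined by
\begin{equation}\label{eq:Zj}
\ip{Z_v^k}{y_j}=w_j\gamma_j^k\sqrt{\gamma_v^k}\,\big(1+\tfrac12\ell_v^k+\ell_j^k+e_j^k\big)
\end{equation}
satisfies $e_j^k\ge0$. Finally, for $\tau<k$, the choice $f=Z_v^\tau$ gives
\begin{equation}\label{eq:ZZ}
\ip{Z_v^k}{Z_v^\tau}^2\ge\frac{\mathsf N_v^k}{\mathsf N_v^\tau}\ge\frac{\gamma_v^k}{\gamma_v^\tau}\big(1+\ell_v^k-\ell_v^\tau\big).
\end{equation}

\subsection{Two Inequalities at a Vertex}

Define
\[
\sigma_v^k=(\beta_v^k)^2\delta_v^k+\sum_j\gamma_j^k\Big[a_j^2\ell_j^k+2a_jw_j\beta_v^k(\ell_j^k+e_j^k)\Big].
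\]
If $v$ is the root or a brace, this is simply $\gamma_v^k\ell_v^k$.

\begin{lemma}\label{lem:vertex}
(a) For every $v$ and $k$,
\[
\delta_v^k\ge-\eta_v^k+\sum_s\sigma_s^k+\sum_jw_j^2\gamma_j^k\ell_j^k .
\]
(b) Let $0\le\tau<k$. Let $\A$ be a set of braces with parent $v$ whose subtrees contain no encoder of level at most $\tau$. Suppose that these subtrees contain every active encoder in $\T(v)$ with level in $(\tau,k]$. Then
\[
\delta_v^k-\delta_v^\tau\le\sum_{j\in\A}w_j^2\gamma_j^k\big(\ell_j^k+2e_j^k\big).
\]
\end{lemma}

\prf We omit the superscript $k$.

(a) Split the error in estimating $t_v$ by conditioning further on $y_v$. The braces are then independent and contribute $\sum_ja_j^2\mathsf M_j$. The remaining part is at least its squared projection on the unit vector $Z_v$. So
\[
\mathsf S_v\ge\sum_ja_j^2\mathsf M_j+\ip{Z_v}{t_v}^2 .
\]
Bound the square below by its tangent at $\beta_v/\sqrt{\gamma_v}$, and insert \eqref{eq:M}, \eqref{eq:Zv} and \eqref{eq:Zj}. This gives $\mathsf S_v\ge\bar{\mathsf S}_v+\sigma_v$ at every vertex.

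Stam's inequality \cite{S} says that entropy power times Fisher information per dimension is at least one. With Jensen's inequality it gives $\mathsf N_v\mathsf F_v\ge1$. Hence $\ell_v\ge-\log(\gamma_v\mathsf F_v)\ge1-\gamma_v\mathsf F_v$, that is, $\delta_v\ge1/\gamma_v-\mathsf F_v$. Now subtract \eqref{eq:fisher} from \eqref{eq:gauss} and use the lower bounds on $\mathsf S_s$ and $\mathsf M_j$.

(b) By \eqref{eq:gauss} and the hypothesis on the active encoders,
\[
A:=\sum_{j\in\A}w_j^2(\gamma_j^0-\gamma_j)=\frac1{\gamma_v}-\frac1{\gamma_v^\tau}.
\]
All sums below are over $\A$. Let
\[
\xi=\sum w_j\big(\E[y_j\mid y_{\Pa(j)}]-\E[y_j\mid G_j^k]\big).
\]
No message in $C^\tau$ comes from these subtrees. Therefore $\E[\xi\mid y_v,G_v^\tau]=0$, and so $\ip{Z_v^\tau}{\xi}=0$. The braces are independent given $(y_v,y_{\Pa(v)})$, both with and without $C^k$. With \eqref{eq:M} this gives
\[
\|\xi\|^2=\sum w_j^2(\gamma_j^0-\mathsf M_j)\le A-\sum w_j^2\gamma_j\ell_j .
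\]
Next, $\E[y_j\mid y_{\Pa(j)}]$ equals $\gamma_j^0w_jy_v$ plus a term independent of $Z_v$. By \eqref{eq:Zv} and \eqref{eq:Zj},
\[
\ip{Z_v}{\xi}\ge\sqrt{\gamma_v}\Big[A\big(1+\tfrac12\ell_v\big)-\sum w_j^2\gamma_j(\ell_j+e_j)\Big].
\]
Put $\varrho=\ip{Z_v}{Z_v^\tau}$. Expanding $\|Z_v-\varrho Z_v^\tau-\sqrt{\gamma_v}\,\xi\|^2\ge0$, we get
\[
\varrho^2\le1-2\sqrt{\gamma_v}\,\ip{Z_v}{\xi}+\gamma_v\|\xi\|^2
\le1-\gamma_vA(1+\ell_v)+\gamma_v\sum w_j^2\gamma_j(\ell_j+2e_j).
\]
Bound $\varrho^2$ from below by \eqref{eq:ZZ}, divide by $\gamma_v$, and substitute the value of $A$. \done

\subsection{An Induction Lemma}

For $0\le m\le K$ and real numbers $\vartheta=(\theta^1,\ldots,\theta^m)$, define
\[
\Omega_v(m)=\sum_{k=1}^m\mu_k\sum_{v'\in\T(v)}(\ell_{v'}^{k-1}-\ell_{v'}^k),\qquad
\Psi_v(m,\vartheta)=\Omega_v(m)+\sum_{k=1}^m\theta^k\sigma_v^k .
\]
These are linear forms in the $\ell$'s and $e$'s, with coefficients fixed by $\lambda^*$. On such forms define a linear operation $\partial_i$ by
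\[
\partial_i\ell_v^k=\frac{\partial\log\gamma_v^k}{\partial\lambda_i}\Big|_{\lambda^*},\qquad\partial_ie_j^k=0 .
\]
We have $\partial_i\ell_v^k\le0$, and hence $\partial_i\sigma_v^k\le0$. The number $\partial_i\ell_v^k$ vanishes unless encoder $i$ lies in $\T(v)$ and has level at most $k$. It is strictly negative if, in addition, $i$ is at $v$. The derivative of $\bar{\mathsf S}_s^k$ with respect to $\lambda_i$ is $\partial_i\sigma_s^k$, so differentiating \eqref{eq:gauss} gives
\begin{equation}\label{eq:deriv}
\partial_i\delta_v^k=-\mathbf 1\{i\text{ is at }v\text{ and has level}\le k\}+\sum_s\partial_i\sigma_s^k+\sum_jw_j^2\gamma_j^k\,\partial_i\ell_j^k .
\end{equation}

Call $\Psi_v(m,\vartheta)$ {\em balanced} if $\partial_i\Psi_v(m,\vartheta)\ge0$ for every encoder $i$ in $\T(v)$ of level at most $m$, with equality when $i$ is active.

\begin{lemma}\label{lem:trunc}
Let $\Psi_v(m,\vartheta)$ be balanced, and let $0\le m'\le m$. Suppose that $\Theta_k=\theta^k+\cdots+\theta^m\le0$ for $m'<k\le m$. Then no encoder in $\T(v)$ with level in $(m',m]$ is active. Moreover $\Omega_v(m)\ge\Omega_v(m')$, and $\Psi_v\big(m',(\theta^1,\ldots,\theta^{m'-1},\Theta_{m'})\big)$ is balanced.
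\end{lemma}

\prf Suppose that no encoder in $\T(v)$ with level in $(k,m]$ is active. Then the Gaussian quantities on $\T(v)$ agree at levels $k,\ldots,m$. So do their derivatives with respect to encoders of level at most $k$.

If there were an active encoder with level in $(m',m]$, choose one, $i$, whose level $k$ is largest. The observation above gives
\[
\partial_i\Psi_v(m,\vartheta)=-\mu_k\sum_{v'\in\T(v)}\partial_i\ell_{v'}^k+\Theta_k\,\partial_i\sigma_v^k>0,
\]
a contradiction. The same observation with $k=m'$ now shows that the shortened form is balanced. Finally, for $m'<k\le m$ and $v'\in\T(v)$ we have $\ell_{v'}^{k-1}-\ell_{v'}^k=\log(\mathsf N_{v'}^{k-1}/\mathsf N_{v'}^k)\ge0$. \done

\begin{lemma}\label{lem:iter}
If $\theta^1,\ldots,\theta^m\ge0$ and $\Psi_v(m,\vartheta)$ is balanced, then $\Psi_v(m,\vartheta)\ge0$.
\end{lemma}

\prf We use induction on the size of $\T(v)$ and then on $m$; the case $m=0$ is trivial. We drop the subscript $v$.

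If $\beta^m=0$, then $c_v=0$ and no child of $v$ is a brace. All the $\sigma^k$ then vanish, and we may take $\vartheta=0$. If $\theta^m=0$, Lemma~\ref{lem:trunc} reduces the claim to $m-1$. So assume that $\theta^m\beta^m>0$. Define
\begin{align*}
q^k&=\theta^k(\beta^k)^2+(\mu_{k+1}-\mu_k)\gamma^k\quad(k<m),&
q^m&=\theta^m(\beta^m)^2-\mu_m\gamma^m,\\
Q_k&=q^k+\cdots+q^m,&
B_k&=\theta^k\beta^k+\cdots+\theta^m\beta^m>0 .
\end{align*}
Both $Q_k$ and $B_k$ are nonincreasing for $1\le k\le m$. Write $Q^\pm=\max(\pm Q,0)$.

If $\T(j)$ has no encoder of level at most $m$, its $\ell$'s vanish at these levels. Such a brace contributes only nonnegative multiples of $e_j^k$, and we discard it. For any other brace, let $\kappa_j\le m$ be the common level of the encoders in $\T(j)$. For $v'\in\T(j)$ we have $\ell_{v'}^k=0$ when $k<\kappa_j$. For $k\ge\kappa_j$, neither $\ell_{v'}^k$ nor $\gamma_{v'}^k$ depends on $k$, and we write $\ell_{v'}$ and $\gamma_{v'}$. In particular $\Omega_j(m)=-\mu_{\kappa_j}\sum_{v'\in\T(j)}\ell_{v'}$. It remains to show that the following balanced form is nonnegative:
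\begin{equation}\label{eq:expand}
\sum_kq^k\delta^k+\sum_s\Omega_s(m)
+\sum_j\Big(\Omega_j(m)+\gamma_j\sum_{k=\kappa_j}^m\theta^k\big[a_j^2\ell_j+2a_jw_j\beta^k(\ell_j+e_j^k)\big]\Big).
\end{equation}

\medskip\noindent{\em Step 1: encoders at $v$.} If encoder $i$ is at $v$ and has level $k\le m$, then \eqref{eq:deriv} gives $\partial_i\Psi=-Q_k$. Hence $Q_k^+=0$, and $i$ is inactive if $Q_k<0$.

\medskip\noindent{\em Step 2: plain children.} By \eqref{eq:deriv}, each $\Psi_s(m,q)$ is balanced. Let $m'$ be the number of $k$ with $Q_k\ge0$. Put $\tilde q^k=Q_k^+-Q_{k+1}^+\ge0$, where $Q_{m+1}=0$. By Lemma~\ref{lem:trunc}, the encoders in $\T(s)$ at levels with $Q_k<0$ are inactive. By the same lemma and the induction hypothesis,
\begin{equation}\label{eq:plain}
\Omega_s(m)+\sum_k\tilde q^k\sigma_s^k\ge0 .
\end{equation}

\medskip\noindent{\em Step 3: braces.} Fix $j$, write $\kappa=\kappa_j$, and put
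\[
P_j'=\gamma_ja_j\sum_{k=\kappa}^m\theta^k(a_j+w_j\beta^k)\ge0,\qquad
P_j=P_j'+\gamma_jw_j(a_jB_\kappa+w_jQ_\kappa).
\]
By \eqref{eq:deriv}, the form $\Omega_j(m)+P_j\ell_j=\Psi_j\big(m,(0,\ldots,0,P_j/\gamma_j)\big)$ is balanced. Call $j$ {\em good} if $P_j\ge P_j'$. We claim that in all cases
\begin{equation}\label{eq:brace}
\Omega_j(m)+\max(P_j,P_j')\,\ell_j\ge0,
\end{equation}
and that $\T(j)$ has no active encoder unless $j$ is good. For good $j$, \eqref{eq:brace} is the induction hypothesis.

We next show that $P_j'\ge\mu_\kappa$ forces $j$ to be good. For $\kappa\le k\le m$, all terms in the definition of $\beta^k$ are nonnegative, so $\beta^k\ge\gamma^ma_jw_j\gamma_j$. If $P'_j\ge\mu_\kappa$, it follows that
\[
w_j\mu_\kappa\gamma^m\le w_j\gamma^mP_j'\le a_jB_\kappa+w_j\sum_{k=\kappa}^m\theta^k(\beta^k)^2 .
\]
Since $\gamma^k\ge\gamma^m$, we also have $Q_\kappa\ge\sum_{k=\kappa}^m\theta^k(\beta^k)^2-\mu_\kappa\gamma^m$. Together these give $a_jB_\kappa+w_jQ_\kappa\ge0$, so $j$ is good.

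If $j$ is not good, we therefore have $P_j<P_j'<\mu_\kappa$. Every $\ell_{v'}$ with $v'\in\T(j)$ then has a strictly negative coefficient in both $\Omega_j(m)+P_j\ell_j$ and $\Omega_j(m)+P_j'\ell_j$. The first form thus has $\partial_i>0$ for every encoder $i$ in $\T(j)$, so these encoders are inactive. Consequently $\ell_{v'}=\log(\mathsf N^\kappa_{v'}/\mathsf N^0_{v'})\le0$ on $\T(j)$, and the second form is nonnegative. This proves the claim.

\medskip\noindent{\em Step 4: the positive part.} Summation by parts gives
\begin{equation}\label{eq:split}
\sum_kq^k\delta^k=\sum_k\tilde q^k\delta^k-\sum_kQ_k^-(\delta^k-\delta^{k-1}).
\end{equation}
By Step 1, $\sum_k\tilde q^k\eta^k=\sum_kQ_k^+(\eta^k-\eta^{k-1})=0$. So Lemma~\ref{lem:vertex}(a) yields
\begin{equation}\label{eq:pos}
\sum_k\tilde q^k\delta^k\ge\sum_s\sum_k\tilde q^k\sigma_s^k+\sum_jQ_{\kappa_j}^+w_j^2\gamma_j\ell_j .
\end{equation}

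\medskip\noindent{\em Step 5: the negative part.} Let $r_0=0$ and $r_k=Q_k^-/B_k$. This sequence is nondecreasing, and $j$ is good exactly when $r_{\kappa_j}\le a_j/w_j$. For $\rho>0$, let $\tau(\rho)$ be the largest index with $r_{\tau(\rho)}\le\rho$. Then
\[
\sum_kQ_k^-(\delta^k-\delta^{k-1})
=\sum_k\theta^k\beta^k\sum_{l\le k}r_l(\delta^l-\delta^{l-1})
=\sum_k\theta^k\beta^k\int_0^{r_k}\big(\delta^k-\delta^{\tau(\rho)}\big)\,d\rho .
\]
For $0<\rho<r_k$, apply Lemma~\ref{lem:vertex}(b) with $\tau=\tau(\rho)$ and
\[
\A=\{j:\ \tau<\kappa_j\le k,\ a_j/w_j>\rho\}.
\]
We check its hypothesis. Every level $l\in(\tau,k]$ has $r_l>\rho$, so $Q_l<0$. By Steps 1 and 2, no active encoder of level $l$ lies at $v$ or in any $\T(s)$. A brace with $\kappa_j=l$ that is left out of $\A$ has $a_j/w_j\le\rho<r_l$. It is not good, so its subtree has no active encoder either.

Brace $j$ belongs to $\A$ exactly when $k\ge\kappa_j$ and $\rho<\rho_j:=\min(r_{\kappa_j},a_j/w_j)$. Integrating, we obtain
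\begin{equation}\label{eq:neg}
\sum_kQ_k^-(\delta^k-\delta^{k-1})\le\sum_j\rho_jw_j^2\gamma_j\sum_{k=\kappa_j}^m\theta^k\beta^k(\ell_j+2e_j^k).
\end{equation}

\medskip\noindent{\em Step 6: collecting terms.} Insert \eqref{eq:split}, \eqref{eq:pos} and \eqref{eq:neg} into \eqref{eq:expand}. The terms belonging to a plain child form the left side of \eqref{eq:plain}. The coefficient of $e_j^k$ is
\[
2\theta^k\beta^k\gamma_jw_j(a_j-\rho_jw_j)\ge0 .
\]
Outside $\Omega_j(m)$, the coefficient of $\ell_j$ is
\[
P_j'+\gamma_jw_j\big(a_jB_{\kappa_j}+w_jQ^+_{\kappa_j}-w_j\rho_jB_{\kappa_j}\big).
\]
This equals $P_j$ if $j$ is good and $P_j'$ otherwise. The remaining terms belonging to $j$ therefore form the left side of \eqref{eq:brace}. Hence \eqref{eq:expand} is nonnegative. \done

\subsection{Completing the Proof}

By \eqref{eq:post} and the chain rule, $h(\mathbf y\mid C^k)=\sum_vh(y_v\mid G_v^k)$. Also $d\ge\mathsf M_o^K$. So \eqref{eq:cost} is at least
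\[
\sum_k\mu_k\sum_v\log\frac{\mathsf N_v^{k-1}}{\mathsf N_v^k}+\theta\,\mathsf M_o^K .
\]
The function $\Phi$ is the same expression with $\gamma$ in place of $\mathsf N$ and $\mathsf M$. By \eqref{eq:M}, the quantity \eqref{eq:cost} is therefore at least $\Phi(\lambda^*)+\Psi$, where $\Psi=\Psi_o\big(K,(0,\ldots,0,\theta)\big)$. Moreover $\partial_i\Psi$ is the $i$th partial derivative of $\Phi$ at its minimizer $\lambda^*$. Thus $\Psi$ is balanced, and Lemma~\ref{lem:iter} gives $\Psi\ge0$. \done

\section{Proof of Proposition~\ref{prop:embed}}\label{app:embed}

Given a Gauss-Markov tree, replace any constant hidden variable by an independent standard normal variable, and contract the edges with correlation $\pm1$. The resulting vector is nonsingular. Root the tree at $x_1$ and change signs, moving outward, so that all edge correlations are nonnegative. This is an embedding with no braces.

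Now take an attractive vector with inverse covariance $J$ whose blocks have at most four vertices. Join the components of its graph by bridges with zero coupling. Each block has one vertex $v$ nearest to the root, and at most three others.

Suppose first that the others do not form a triangle. They then lie on a path with at most three vertices, possibly with some zero couplings. Make a middle vertex of this path a plain child of $v$, and make the rest braces below it.

Suppose instead that they form a triangle $y_1,y_2,y_3$. Choose $w_1,w_2,w_3>0$ with $w_jw_l=-J_{jl}$ for $j\ne l$. Adjoin a hidden variable $y_s$ equal to $\sum_jw_jy_j$ plus independent standard normal noise. This multiplies the density by a constant times
\[
\exp\Big(-\frac12\Big(y_s-\sum_jw_jy_j\Big)^2\Big),
\]
which cancels the three edges of the triangle and couples each $y_j$ attractively to $y_s$. Make $s$ a plain child of $v$, and make $1,2,3$ braces below $s$.

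Doing this for every block gives a braced Gauss-Markov tree. For $N\le4$, treat all the sources as a single block, allowing zero couplings. The embedding is then simple. \done

\section{Proof of Proposition~\ref{prop:fold}}\label{app:fold}

Let $\phi$ be the minimum of \eqref{eq:helpers}, and let $\nu=\max(1,\theta\Var(x_1))$. We first show that every point of $\RD_{\rm sum}$ satisfies
\begin{equation}\label{eq:plane}
2\nu R_1+2R_{\rm h}+\theta d\ge\phi .
\end{equation}
Take any Gaussian test channels $u$ for the helpers, and put $D=\Var(x_1\mid u)$. Let $t$ be $D$ times the parameter $\lambda$ used by encoder 1. The constraints for the set of all encoders and for encoder 1 alone bound the left side of \eqref{eq:plane} below by
\[
2I(h;u)+\nu\log(1+t)+\frac{\theta D}{1+t}\ge2I(h;u)+\theta D\ge\phi .
\]
Here we used $\log(1+t)\ge t/(1+t)$ and $\nu\ge\theta D$. The inequality passes to the closed convex hull. It now suffices to violate \eqref{eq:plane} with $R_1=0$.

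\medskip\noindent{\em Part (a).} Take two samples at a time, so that $x_1$, $h_j$ and $u_j$ lie in $\real^2$. The density $p$ of $u$ is proportional to $\exp(-\frac12\sum W_{jl}\,u_j\cdot u_l)$. For large $L$, define
\[
V_j=\begin{cases}u_j+2Lz_j&\text{if }|u_j+Lz_j|\le1,\\ u_j&\text{otherwise.}\end{cases}
\]
Thus helper $j$ identifies the unit discs centered at $\pm Lz_j$. Given $V$, the vector $u$ takes finitely many values, with probabilities proportional to $p$. Let $u'$ be a conditionally independent copy of $u$ given $V$. Let $\mathcal E'>\mathcal E(\mathbf1)$ be the least of the numbers $\lambda_j|z_j|^2$ and of the values $\mathcal E(\omega)$ in the hypothesis.

The information saved is
\[
I(h;u)-I(h;V)=H(u\mid V)-H(u\mid V,h).
\]
For $\omega\in\{\pm1\}^{m+1}$, we have $p=\exp(-\frac12L^2\mathcal E(\omega)+O(L))$ on the product of the discs centered at $L\omega_jz_j$. The two patterns $\pm\mathbf1$ dominate, so
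\[
H(u\mid V)\ge\Pr(u\ne u')\ge\exp\big(-\tfrac12L^2\mathcal E(\mathbf1)-O(L)\big).
\]
For a Gaussian density $g$ with inverse covariance $M$ and any vector $z$,
\begin{equation}\label{eq:bhatt}
\int\sqrt{g(u)\,g(u+2Lz)}\,du=\exp\big(-\tfrac12L^2z^{\mathsf T}Mz\big).
\end{equation}
The binary entropy of $q$ is at most $2\sqrt{q(1-q)}$. Applying \eqref{eq:bhatt} to $u_j$ given $h_j$, we find
\[
H(u\mid V,h)\le\sum_jH(u_j\mid V_j,h_j)\le2(m+1)\,e^{-L^2\mathcal E'/2}.
\]

The error $x_1-\sum_j\alpha_ju_j$ is independent of $u$. So the distortion added by replacing $u$ with $V$, summed over the two samples, is
\[
\tfrac12\,\E\Big|\sum_j\alpha_j(u_j-u_j')\Big|^2 .
\]
We have $u_j-u_j'=2L\omega_jz_j$ for some $\omega\in\{0,\pm1\}^{m+1}$. The patterns $\mathbf0$ and $\pm\mathbf1$ contribute nothing, because $\sum_j\alpha_jz_j=0$. Any other pattern has probability at most $e^{-L^2\mathcal E(\omega)/2}$, by \eqref{eq:bhatt} and the inequality $pp'/(p+p')\le\sqrt{pp'}$. The added distortion is therefore $O(L^2e^{-L^2\mathcal E'/2})$. Since $\mathcal E'>\mathcal E(\mathbf1)$, for large $L$ we have
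\begin{equation}\label{eq:gain}
I(h;V)+\tfrac\theta2\,\E\big|x_1-\E[x_1\mid V]\big|^2<\phi .
\end{equation}

Quantize each $V_j$ to finitely many values. Then approximate its kernel by one that depends only on a finite quantization of $h_j$. If the quantizations are fine enough, \eqref{eq:gain} persists. The finite-alphabet Berger-Tung theorem \cite{B,T} allows arbitrary separate test channels, and attains their distortion at total rate $I(h;V)$. We apply it with the distortion measure given by the conditional expectation of the squared error given the quantized $h$. The rate per sample is $\frac12I(h;V)$, so \eqref{eq:plane} is violated.

\medskip\noindent{\em Part (b).} Each helper first announces whether $u_j$ lies in one of its two discs. If all answer yes, each sends $V_j$. Otherwise each sends $u_j$. The transcript determines $V$, and it determines $u$ unless all answer yes. Both entropy estimates above therefore hold for the transcript.

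Distortion is added only if $u$ or $u'$ lies in a product of discs with a nonconstant sign pattern. This has probability at most $\exp(-\frac12L^2\mathcal E'+O(L))$. So \eqref{eq:gain} holds for the transcript, also after its messages are finely quantized.

The noises in the $u_j$ are independent. Hence the law of each message, given $h$ and the earlier messages, depends on $h$ only through the sender's $h_j$. The strong functional representation lemma \cite[Theorem 1 and its conditional form]{LE} states that, for any $(X,Y,G)$ with $I=I(X;Y\mid G)$ finite, $Y$ can be generated from $(X,G)$ and an independent seed so that
\[
H(Y\mid G,\text{seed})\le I+\log(I+1)+O(1).
\]
Apply it to each of the $2(m+1)$ messages over a block of $n$ pairs, with public seeds. The resulting protocol has exactly the desired joint law. Given the seeds, its entropy is at most $n$ times the information between $h$ and the one-pair transcript, plus $O(\log n)$. For large $n$, some fixed value of the seeds therefore violates \eqref{eq:plane}. \done

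\section{Proof of Theorem~\ref{thm:neg}}\label{app:neg}

Let $m=N-2$. Let $W_0$ be the matrix of the quadratic form $\sum_{j<m}(y_j-y_{j+1})^2$ on $\real^{m+1}$, and let $b=(1,0,\ldots,0,1)^{\mathsf T}$. For $0<\epsilon<\frac12$, give $(x_1,y_0,\ldots,y_m)$ the inverse covariance
\[
\begin{bmatrix}1&-\epsilon b^{\mathsf T}\\-\epsilon b&W_0+\epsilon I\end{bmatrix}.
\]
This is an attractive cycle of length $N$. Let $h_j$ be $y_j$ plus independent noise of variance $\epsilon$. The vector $(x_1,y,h)$ is attractive. Taking a Schur complement preserves this property, so $(x_1,h)$ is attractive too.

The inverse covariance of $y$ is $P=W_0+\epsilon I-\epsilon^2bb^{\mathsf T}$. If $u$ equals $y$ plus noise with diagonal covariance $D$, then
\begin{equation}\label{eq:Walpha}
W=(I+PD)^{-1}P,\qquad\alpha=\epsilon\,(I+PD)^{-1}b .
\end{equation}
Taking $D=\epsilon I$ gives the coefficients $\alpha^0$ of $\E[x_1\mid h]$. They are all positive, because $I+\epsilon P$ is irreducible and positive definite with nonpositive off-diagonal entries. Conditioning on the other helpers' sources shows that
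\[
\Var(x_1\mid u)-\Var(x_1\mid h)\ge\frac{(\alpha_j^0)^2}{\epsilon^{-1}+\lambda_j}.
\]
At a minimizer of \eqref{eq:helpers}, the left side tends to zero as $\theta\to\infty$. So every $\lambda_j$ tends to infinity.

Now apply \eqref{eq:Walpha} with $D=\epsilon I+\mathrm{diag}(1/\lambda_j)$. By taking $\epsilon$ small and then $\theta$ large, we can make $W$ arbitrarily close to $W_0$, $\alpha/\epsilon$ arbitrarily close to $b$, and every $\lambda_j$ arbitrarily large. It is therefore enough to find nonzero $z_j$ with $z_0+z_m=0$ that satisfy the strict inequalities in (a) or (b) of Proposition~\ref{prop:fold} for
\[
\mathcal E(\omega)=\sum_{j<m}|\omega_jz_j-\omega_{j+1}z_{j+1}|^2 .
\]
Indeed, a small change in $z_m$ then gives $\sum_j\alpha_jz_j=0$ and preserves those inequalities.

\medskip\noindent{\em Part (b).} For $m\ge3$, take $z_j=(\cos(j\pi/m),\sin(j\pi/m))$. Consecutive vectors have positive inner product, so every change of sign strictly increases $\mathcal E$.

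\medskip\noindent{\em Part (a).} For $m=8$, put $c=\cos(\pi/8)$ and
\[
z_j=c^{\min(j,8-j)}\big(\cos(j\pi/8),\sin(j\pi/8)\big).
\]
For $m>8$, repeat $z_4$ as often as needed. Write $p_j=|z_j|^2$. Of two consecutive vectors, the shorter is an orthogonal projection of the longer. Hence $|z_j-z_{j+1}|^2=|p_j-p_{j+1}|$. Since $c^8=(17+12\sqrt2)/64>\frac12$,
\[
\mathcal E(\mathbf1)=2(1-c^8)<1 .
\]
If $\omega\ne\pm\mathbf1$ has no zero entry, then $\mathcal E(\omega)>\mathcal E(\mathbf1)$ as in part (b). Otherwise take a maximal interval $[i,k]\ne[0,m]$ on which $\omega$ is nonzero. If $i=0$, then
\[
\mathcal E(\omega)\ge(1-p_k)+p_k=1,
\]
and the case $k=m$ is symmetric. If $0<i\le k<m$, then
\[
\mathcal E(\omega)\ge p_i+p_k\ge2c^8>1 .
\]
In every case $\mathcal E(\omega)>\mathcal E(\mathbf1)$. \done

\end{document}
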